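\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\Lm}{\Lambda}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}

\begin{document}

\title[Sharp global estimates]{Sharp global estimates for the Hartree-Fock-Bogoliubov equations}
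\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal uniform in time bounds for the mixed Sobolev norms of the pair density $\Lambda$ in the Hartree-Fock-Bogoliubov system with interaction $N^{3\beta}V(N^\beta x)$, $0\le\beta\le1$. For finite energy solutions and $\frac12\le s\le1$, the global Strichartz norms of $\jb{\nabla_x}^s\jb{\nabla_y}^s\Lambda$ are controlled by the corresponding norm of the data plus $1+N^{\beta(2s-\frac12)-1}$. In the Gross-Pitaevskii case $\beta=1$, uniform bounds hold exactly for $s\le\frac34$. Neither the potential $V\ge0$ nor the data need be small, and $V$ need not be radial or monotone once $N^\beta$ is large. The proof rests on a factorization of the one-particle density and on Strichartz estimates in mixed coordinates for the difference between the interacting and the free two-body propagators.
\end{abstract}

\maketitle

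\section{Introduction}

The subject of this paper is the long time behavior of the Hartree-Fock-Bogoliubov system, uniformly in the number of particles. We first recall where the system comes from.

Consider $N$ Bosons in $\R^3$ with pair interaction $\frac1NV_N$, where $V_N(x)=N^{3\beta}V(N^\beta x)$ and $0\le\beta\le1$. Their evolution in Fock space is approximated by applying a Bogoliubov transformation and a Weyl operator to the vacuum. The first is determined by a symmetric kernel $k(t,x,y)$, the second by the condensate $\phi(t,x)$. Coupled equations for these functions were derived in \cite{GM13,GM17} and, independently, in \cite{BBCFS}. See \cite{CZ} for the resulting Fock space estimates, and \cite{NRS} for related long time results on Bogoliubov dynamics.

We identify kernels with operators, and write $u^T(x,y)=u(y,x)$ and $\sh(k)=k+\frac1{3!}k\bar kk+\cdots$. The density matrices are $\Gamma=\bar\gamma$ and $\Lm$, where
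\begin{align*}
\gamma&=\phi\otimes\bar\phi+\gamma_p,&\gamma_p&=\tfrac1N\sh(k)\overline{\sh(k)},\\
\Lm&=\phi\otimes\phi+\Lm_p,&\Lm_p&=\tfrac1{2N}\sh(2k).
\end{align*}
Let $\rho(t,x)=\gamma(t,x,x)$, and introduce the operators
\[
B=V_N*\rho+V_N(x-y)\gamma(x,y),\quad K=V_N(x-y)\Lm(x,y),\quad Q=2V_N*|\phi|^2 ,
\]
in which the convolutions act by multiplication. The system studied in \cite{CGMZ} is
\begin{align}
i\partial_t\phi&=-\Delta\phi+B\phi+K\bar\phi-Q\phi,\label{phieq}\\
i\partial_t\Lm&=\big(-\Delta_x-\Delta_y+\tfrac1NV_N(x-y)\big)\Lm+G+G^T,\label{leq}\\
i\partial_t\gamma&=[-\Delta+B,\gamma]+K\bar\Lm-\Lm\bar K-[Q,\phi\otimes\bar\phi],\label{geq}
\end{align}
with $G=B\Lm+K\bar\gamma-(Q\phi)\otimes\phi$. As in \cite{CGMZ}, we work with smooth solutions: $\phi$ and $k$ are continuous in time with values in every $H^m$. None of our constants depends on these higher norms.

The flow conserves $\tr\Gamma$ and the energy
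\[
E=\int E_k\,dx+\frac12\iint V_N(x-y)\mathcal L(x,y)\,dxdy .
\]
Here $E_k(x)=\nabla_x\cdot\nabla_y\gamma|_{y=x}$ and
$\mathcal L=\rho(x)\rho(y)+|\gamma|^2+|\Lm|^2-2|\phi(x)\phi(y)|^2$. We assume throughout that
\begin{equation}\label{hyp}
V\text{ is an even Schwartz function},\quad V\ge0,\quad \tr\Gamma=1,\quad E\le E_0 .
\end{equation}
Our estimates are stated in the norms
\begin{gather*}
\|u\|_{\cS}=\|u\|_{L^\infty_tL^2_{x,y}}+\|u\|_{L^2_tL^6_xL^2_y}+\|u\|_{L^2_tL^6_yL^2_x},\\
\|u\|_{\cS^{a,b}}=\|\jb{\nabla_x}^a\jb{\nabla_y}^bu\|_{\cS},\qquad
\|f\|_{H^{a,b}}=\|\jb{\nabla_x}^a\jb{\nabla_y}^bf\|_{L^2}.
\end{gather*}
For functions of one space variable, $\cS=L^\infty_tL^2_x\cap L^2_tL^6_x$.

Chong, Grillakis, Machedon and Zhao \cite{CGMZ} considered radial, non-increasing $V\in C_0^\infty$ and data with
\begin{equation}\label{olddata}
\big\||\nabla_x||\nabla_y|\Lm(0)\big\|_{L^2}\le CN .
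\end{equation}
They proved that, for some small $\epsilon>0$,
\begin{equation}\label{old}
\sup_t\big\||\nabla_x|^{\frac12+\epsilon}|\nabla_y|^{\frac12+\epsilon}\Lm(t)\big\|_{L^2}\le C
\end{equation}
uniformly in $N$, which makes the local theory of \cite{GM19} global. Their $\epsilon$ comes from interpolation with the bound $\|\nabla_x\nabla_y\Lm(t)\|_{L^2}\le CN^{13/2}$.

Two later papers obtained uniform Strichartz bounds, again for radial non-increasing potentials. Chong, Dong, Grillakis, Machedon and Zhao \cite{CDGMZ} bounded $\|\Lm\|_{\cS^{s,s}}$ for $\beta<1$, large $N$ and $s$ slightly above $\frac12$, under a smallness condition on $\gamma_p(0)$. Huang \cite{Huang} reached $\beta=1$ with $s=\frac12$, for potentials which are small in terms of $E_0$.

Our main result has no smallness assumption and gives the exact dependence on $N$.

\begin{theorem}\label{main}
Given $V$ and $E_0$, there is $M_0$ with the following property. Let $0\le\beta\le1$ and $N\ge1$, and consider a smooth solution of \eqref{phieq}--\eqref{geq} satisfying \eqref{hyp}. Assume that either
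\begin{enumerate}
\item[(a)] $V$ is radial and non-increasing, or
\item[(b)] $N^\beta\ge M_0$.
\end{enumerate}
Then, for $\frac12\le s\le1$ and with $t$ ranging over $\R$,
\begin{equation}\label{mainest}
\|\Lm\|_{\cS^{s,s}}\le C\Big(1+N^{\beta(2s-\frac12)-1}+\|\Lm(0)\|_{H^{s,s}}\Big),
\end{equation}
where $C$ depends only on $V$, $E_0$ and $s$.
\end{theorem}

Thus $H^{s,s}$ regularity is propagated uniformly for $s\le\frac34$ when $\beta=1$, and for $s\le1$ when $\beta\le\frac23$. The power of $N$ cannot be lowered.

\begin{theorem}\label{sharp}
Let $V\not\equiv0$ be as in \eqref{hyp}. Fix $\phi_0$ with $\hat\phi_0\in C_0^\infty$ and $\|\phi_0\|_{L^2}=1$, and take $\phi(0)=\phi_0$, $k(0)=0$. There is $c>0$ such that, whenever $N^{\frac32\beta-1}\ge1/c$ and $\frac12\le s\le1$,
\[
\sup_t\big\||\nabla_x|^s|\nabla_y|^s\Lm(t)\big\|_{L^2}\ge cN^{\beta(2s-\frac12)-1}.
\]
\end{theorem}

For the remaining values of $N$ and $\beta$, the power of $N$ in \eqref{mainest} is bounded. We also obtain the best exponent in \eqref{old}.

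\begin{corollary}\label{sixth}
Under the assumptions of Theorem \ref{main} and \eqref{olddata}, estimate \eqref{old} holds with $\epsilon=\frac16$, and $\sup_t\|\nabla_x\nabla_y\Lm(t)\|_{L^2}\le CN$. For $\epsilon>\frac16$, estimate \eqref{old} can fail already at $t=0$.
\end{corollary}

The other unknowns keep the full regularity given by the energy. We write $z=x-y$, $X=\frac{x+y}2$ and $D=\nabla_x+\nabla_y=\nabla_X$.

\begin{theorem}\label{energylevel}
Under the assumptions of Theorem \ref{main}, with $C=C(V,E_0)$,
\begin{gather*}
\|\jb\nabla\phi\|_{\cS}+\|\Gamma\|_{\cS^{1,1}}+\|\jb D\Gamma\|_{L^2_tL^\infty_zL^2_X}+\|V_N^{1/2}(z)\jb D\Lm\|_{L^2_{t,x,y}}\le C,\\
\|\sh(k)\|_{\cS}\le C\big(1+\|\sh(k(0))\|_{L^2}\big),\\
\|\sh(2k)\|_{\cS}+\|\overline{\sh(k)}\sh(k)\|_{\cS}\le C\big(1+\|\sh(2k(0))\|_{L^2}\big).
\end{gather*}
\end{theorem}

In particular, the number of pair excitations stays bounded uniformly in $t$ and $N$ if it is bounded initially. The last estimate was proved in \cite{CDGMZ} for $\beta<1$ with a loss of $\log N$. That loss was removed in \cite{Huang}, where $V$ is small.

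\begin{remark}
When $N^\beta$ is bounded, in particular for $\beta=0$, we still need (a), and we do not know whether it can be removed. It enters only through the Morawetz estimate. We do not consider data smoother than the energy class, such as $s>1$ or the higher $D$ derivatives treated in \cite{CDGMZ}.
\end{remark}

The proof has three parts. In Section \ref{lin} we estimate the wave scattered by $\frac1NV_N$. Differentiating the potential loses powers of $N$, so the first derivative is taken with the square root of the two-body Hamiltonian, which commutes with the flow. In Section \ref{nonlin} we write $\gamma$ as the density matrix of a vector-valued function $\psi+r$. Here $\psi$ solves a one-body equation and $r$ is created from the vacuum. Starting from a bound on $\rho$ in $L^2_{t,x}$, this gives one derivative of $B$ and $K$ in $L^2_{t,x}$, after which the system is effectively linear. In Section \ref{mor} we prove the bound on $\rho$ in case (b), by showing that $\psi$ almost solves a local defocusing equation. Section \ref{lower} contains the lower bounds.

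Several ideas are borrowed. The mixed Strichartz estimates, the Morawetz estimate in case (a), and the use of Bourgain's subdivision of time \cite{Bourgain} come from \cite{CGMZ}. Sobolev inequalities ``at an angle'', and the exchange of space derivatives for time derivatives, appear in \cite{CDGMZ,Huang}. Lemma \ref{decay} is in the spirit of \cite{BG}. The use of Hilbert space valued solutions to represent density matrices is familiar from \cite{deS}. The formation of correlations on the time scale used in Section \ref{lower} was studied for the many-body problem in \cite{EMS}.

\section{Strichartz estimates}\label{lin}

In this section implicit constants depend only on $V$ and $s$.

\subsection{Set-up}
Put
\[
M=N^\beta,\quad\mu=\frac MN\le1,\quad\kappa=\frac{M^{1/2}}N\le N^{-1/2},\quad v=V_N(z)^{1/2},\quad W=\frac{v^2}N ,
\]
so that $\kappa M^{1/2}=\mu$. The operators
\[
H_0=-\Delta_x-\Delta_y=-2\Delta_z-\tfrac12\Delta_X,\qquad H=H_0+W
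\]
commute with $D$. We write $\cS^1=\cS^{1,0}\cap\cS^{0,1}$, $\cZ=L^2_tL^6_zL^2_X$ and $\cZ'=L^2_tL^{6/5}_zL^2_X$.

Let $\zeta=(\xi,\eta)$ be dual to $(x,y)$, and define
\[
\omega(\zeta)=\min\big(\jb\xi,\jb\eta,M^{1/2}\big),\qquad\|f\|_{\cX}=\|\jb\zeta\,\omega\hat f\|_{L^2}.
\]
Then
\begin{equation}\label{Xsum}
\|f_1+f_2\|_{\cX}\ls\|f_1\|_{H^{1,1}}+M^{1/2}\|f_2\|_{H^1}.
\end{equation}
By the Hilbert space valued Mikhlin theorem, a multiplier is bounded on $\cS$ if it satisfies Mikhlin's conditions in $\xi$ uniformly in $\eta$, and in $\eta$ uniformly in $\xi$. Hence
\begin{equation}\label{mikhlin}
\|u\|_{\cS^{\frac12,\frac12}}\ls\|u\|_{\cS^1}\ls\|u\|_{\cS}+\|\sqrt{H_0}u\|_{\cS},\qquad
\|u\|_{\cS^{1,1}}\ls\|u\|_{\cS}+\|H_0u\|_{\cS}.
\end{equation}
The same theorem bounds imaginary powers of $\jb{\nabla_x}$ and $\jb{\nabla_y}$, so complex interpolation applies in the scale $\cS^{a,b}$.

The gradient of $x\mapsto\|u\|_{L^2_y}$ is bounded by $\|Du\|_{L^2_y}$. The gradient of $z\mapsto\|u\|_{L^2_X}$ is bounded by $\|\nabla_xu\|_{L^2_X}$, and also by $\|\nabla_yu\|_{L^2_X}$. Sobolev's inequality therefore gives, for $q>3$,
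\begin{align}
\|u\|_{L^6_xL^2_y}&\ls\|Du\|_{L^2},&\|u\|_{L^\infty_xL^2_y}&\ls\|u\|_{L^q_xL^2_y}+\|Du\|_{L^q_xL^2_y},\label{sob1}\\
\|u\|_{L^6_zL^2_X}&\ls\|\nabla_xu\|_{L^2},&\|u\|_{L^\infty_zL^2_X}&\ls\|u\|_{L^6_zL^2_X}+\|\nabla_yu\|_{L^6_zL^2_X},\label{sob2}
\end{align}
and the same with $x$ and $y$ exchanged. By H\"older's inequality,
\begin{equation}\label{holder}
\begin{gathered}
\|vu\|_{L^2}\ls\min\big(M^{1/2}\|u\|_{L^6_zL^2_X},\ \|u\|_{L^\infty_zL^2_X}\big),\\
\|vu\|_{L^{6/5}_zL^2_X}\ls M^{1/2}\|u\|_{L^2}.
\end{gathered}
\end{equation}

\subsection{Statement of the main linear estimate}

\begin{theorem}\label{linear}
Let $\Theta(t)=e^{-itH}-e^{-itH_0}$ and $\frac12\le s\le1$. Then
\begin{align}
\|\Theta(t)f\|_{\cS}&\ls N^{-1}\|f\|_{\cX},\label{th0}\\
\|\Theta(t)f\|_{\cS^1}&\ls\kappa\|f\|_{\cX},\label{th1}\\
\|\Theta(t)f\|_{\cS^{s,s}}&\ls\kappa M^{2s-1}\|f\|_{\cX}+\|f\|_{H^{s,s}}.\label{ths}
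\end{align}
\end{theorem}

\subsection{Standard techniques}
Let $\cN$ be the sum of the spaces $L^1_tL^2_{x,y}$, $L^{8/5}_tL^{4/3}_xL^2_y$ and $L^{8/5}_tL^{4/3}_yL^2_x$. We use the following estimates from \cite[Section 2]{CGMZ}. If $(i\partial_t-H_0)u=F$ on an interval containing $t_0$, then
\begin{align}
\|u\|_{\cS}+\|u\|_{\cZ}&\ls\|u(t_0)\|_{L^2}+\|F\|_{\cN+\cZ'},\label{str1}\\
\|u\|_{\cZ}&\ls\|u(t_0)\|_{L^2}+\|F\|_{\cN+L^2_tL^{6/5}_xL^2_y}.\label{str2}
\end{align}
The bound $\|u\|_{\cS}\ls\|u(t_0)\|_{L^2}+\|F\|_{\cN}$ also holds with $-\Delta_x+\Delta_y$ in place of $H_0$, and for $\ell^2$-valued solutions of the one-body equation. This follows from \cite{KT} and the Christ-Kiselev lemma.

Split $\hat f$ into three pieces according to which term realizes the minimum in $\omega$. Then \eqref{sob2}, \eqref{holder} and \eqref{str1} give
\begin{gather}
\|vf\|_{L^2}\ls\|f\|_{\cX},\qquad\|ve^{-itH_0}f\|_{L^2_tL^2}\ls\|\omega\hat f\|_{L^2},\label{coll}\\
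\|(\nabla^nW)e^{-itH_0}f\|_{\cZ'}\ls\kappa M^n\|\omega\hat f\|_{L^2},\qquad n=0,1,2.\label{collW}
\end{gather}
For \eqref{collW} we used $\|\nabla^nW\|_{L^{3/2}}\ls\mu M^n$ and $\|\nabla^nW\|_{L^{6/5}}\ls\kappa M^n$.

The next lemma replaces the smallness of $V$.

\begin{lemma}\label{decay}
Let $h_\mu=-2\Delta+\mu V$ on $L^2(\R^3)$, and $T_\mu(t)=V^{1/2}e^{-ith_\mu}V^{1/2}$. Then
\[
\sup_{0\le\mu\le1}\int_0^\infty(1+t)^{1/4}\|T_\mu(t)\|_{op}\,dt<\infty .
\]
\end{lemma}

\begin{proof}
Call the integral $n(\mu)$. Since $V\ge0$ is Schwartz, $h_\mu$ has no eigenvalues and no resonance at zero. For each fixed $\mu$ we therefore have $\|e^{-ith_\mu}\|_{L^1\to L^\infty}\le C_\mu t^{-3/2}$, see \cite{JSS,Yajima}. Hence $n(\mu)<\infty$.

Duhamel's formula reads $T_\mu=T_{\mu_0}-i(\mu-\mu_0)T_{\mu_0}*T_\mu$, with convolution on $[0,\infty)$. The weight is submultiplicative, so
\[
n(\mu)\le n(\mu_0)+|\mu-\mu_0|\,n(\mu_0)n(\mu).
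\]
Thus $n$ is locally bounded, and $[0,1]$ is compact.
\end{proof}

\begin{proposition}\label{transfer}
Suppose that $(i\partial_t-H)u=(i\partial_t-H_0)\tilde u$ on an interval, and that $u(t_0)=\tilde u(t_0)$. Then
\begin{equation}\label{BS}
vu(t)=v\tilde u(t)-\frac iN\int_{t_0}^tve^{-i(t-t')H}v\,(v\tilde u)(t')\,dt',
\end{equation}
and $\|vu\|_{L^p_tL^2}\ls\|v\tilde u\|_{L^p_tL^2}$ for $1\le p\le\infty$. Consequently \eqref{str1} holds with $H$ in place of $H_0$, and
\begin{equation}\label{collH}
\begin{gathered}
\|ve^{-itH}f\|_{L^2_tL^2}\ls\|\omega\hat f\|_{L^2},\\
\|ve^{-itH}f\|_{L^\infty_tL^2}+\|vDe^{-itH}f\|_{L^2_tL^2}\ls\|f\|_{\cX}.
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
The identity follows from $(i\partial_t-H)(u-\tilde u)=W\tilde u$. By scaling, $\|ve^{-itH}v\|_{op}=M^3\|T_\mu(M^2|t|)\|_{op}$. The kernel in \eqref{BS} therefore has $L^1_t$ norm $O(\mu)$, and Young's inequality applies.

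Now \eqref{collH} follows from \eqref{coll}. Finally, \eqref{holder} gives $\|Wu\|_{\cZ'}\ls\kappa\|vu\|_{L^2_tL^2}\ls\mu\|\tilde u\|_{\cZ}$, so $Wu$ is an admissible forcing term in \eqref{str1}.
\end{proof}

\subsection{Proof of Theorem \ref{linear}}
By density we may assume that $f$ lies in every $H^m$. Write $u=e^{-itH}f$ and $w=\Theta(t)f$.

Let $\Pi_\nu$ be the multiplier $\chi(\zeta/\nu)$, where $\chi$ is smooth, equals $1$ for $|\zeta|\le1$ and vanishes for $|\zeta|\ge2$. We allow $1\le\nu\le\infty$, with $\Pi_\infty=1$, and put $\kappa_\nu=N^{-1}\min(\nu,M)^{1/2}$.

Young's inequality in mixed norms shows that $\Pi_\nu$ maps $L^1_zL^2_X$ to $L^{6/5}_zL^2_X$ with norm $O(\nu^{1/2})$. Together with \eqref{holder}, this gives $\|\Pi_\nu Wg\|_{L^{6/5}_zL^2_X}\ls\kappa_\nu\|vg\|_{L^2}$. Since $(i\partial_t-H_0)\Theta(t)g=We^{-itH}g$, estimates \eqref{str1} and \eqref{collH} yield
\begin{equation}\label{basic}
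\|\Pi_\nu\Theta(t)g\|_{\cS}\ls\kappa_\nu\|\omega\hat g\|_{L^2}.
\end{equation}

\emph{Step 1. Comparison of square roots.}
The operator $\cR=\sqrt H-\sqrt{H_0}$ satisfies $\sqrt{H_0}\,\cR+\cR\sqrt H=W$. Differentiating $e^{-\ell\sqrt{H_0}}\cR e^{-\ell\sqrt H}u$ in $\ell$ and integrating, we find
\[
\cR u=\int_0^\infty e^{-\ell\sqrt{H_0}}We^{-\ell\sqrt H}u\,d\ell .
\]
The function $e^{-\ell|\tau|^{1/2}}$ is the Fourier transform of a probability density, namely a symmetric stable law. As $H\ge0$, the function $e^{-\ell\sqrt H}u$ is thus an average of time translates of $u$. Hence
\[
\|ve^{-\ell\sqrt H}u\|_{L^p_tL^2}\le\|vu\|_{L^p_tL^2},
\]
and likewise for $Du$.

Next, $v$ maps $L^2$ to $L^2$ with norm $O(M^{3/2})$, and to $L^1_zL^2_X$ with norm $O(1)$. By Plancherel's theorem,
\[
\|\Pi_\nu e^{-\ell\sqrt{H_0}}v\|_{op}\ls\min(M,\nu,\ell^{-1})^{3/2}.
\]
The integral of this bound in $\ell$ is $O(N\kappa_\nu)$. Using \eqref{sob1} and \eqref{collH}, we conclude that
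\begin{equation}\label{Rest}
\|\Pi_\nu\cR u\|_{\cS}\ls\|\Pi_\nu\cR u\|_{L^\infty_tL^2}+\|\Pi_\nu\cR Du\|_{L^2_tL^2}\ls\kappa_\nu\|f\|_{\cX}.
\end{equation}
In particular, $\|\Pi_\nu\cR f\|_{L^2}\ls\kappa_\nu\|f\|_{\cX}$.

\emph{Step 2. Proof of \eqref{th0} and \eqref{th1}.}
Since $\sqrt H$ commutes with $e^{-itH}$,
\[
\sqrt{H_0}\,w=\Theta(t)\sqrt Hf+e^{-itH_0}\cR f-\cR u .
\]
For $g=\sqrt Hf=\sqrt{H_0}f+\cR f$ we have $\|\omega\hat g\|_{L^2}\ls(1+M^{1/2}\kappa)\|f\|_{\cX}\ls\|f\|_{\cX}$. So \eqref{basic} and \eqref{Rest} give
\[
\|\Pi_\nu w\|_{\cS}+\|\Pi_\nu\sqrt{H_0}\,w\|_{\cS}\ls\kappa_\nu\|f\|_{\cX}.
\]
The case $\nu=\infty$ is \eqref{th1}. For dyadic $\nu\ge2$, the operator $(\Pi_\nu-\Pi_{\nu/2})H_0^{-1/2}$ is convolution with a function of $L^1$ norm $O(\nu^{-1})$. Therefore
\[
\|(\Pi_\nu-\Pi_{\nu/2})w\|_{\cS}\ls\nu^{-1}\|\Pi_{2\nu}\sqrt{H_0}\,w\|_{\cS}\ls N^{-1}\nu^{-1/2}\|f\|_{\cX}.
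\]
Summing in $\nu$ and adding $\Pi_1w$ proves \eqref{th0}.

\emph{Step 3. Proof of \eqref{ths} when $\hat f$ is supported in $|\zeta|\le M$.}
We now use
\[
H_0w=\Theta(t)Hf+e^{-itH_0}Wf-Wu .
\]
Since $W\ls\kappa Mv$ pointwise, \eqref{sob1}, \eqref{coll} and \eqref{collH} give $\|Wf\|_{L^2}+\|Wu\|_{\cS}\ls\kappa M\|f\|_{\cX}$. Moreover,
\[
\|\omega\widehat{Hf}\|_{L^2}\ls M\|f\|_{\cX}+M^{1/2}\|Wf\|_{L^2}\ls M\|f\|_{\cX}.
\]
By \eqref{basic} and \eqref{mikhlin}, $\|w\|_{\cS^{1,1}}\ls\kappa M\|f\|_{\cX}$. Interpolating with the bound $\|w\|_{\cS^{\frac12,\frac12}}\ls\kappa\|f\|_{\cX}$ from Step 2 proves \eqref{ths}.

\emph{Step 4. Proof of \eqref{ths} when $\hat f$ is supported in $|\zeta|\ge M$.}
We have $(i\partial_t-H)w=We^{-itH_0}f$. For $\partial=\nabla_x^a\nabla_y^b$ with $a,b\in\{0,1\}$, it follows that
\[
(i\partial_t-H)\partial w=\partial(We^{-itH_0}f)+[\partial,W]w,\qquad\partial w(0)=0 .
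\]
Estimate the first term on the right in $\cZ'$ by \eqref{collW}. The second contains only lower derivatives of $w$, and $\nabla^nW$ maps $\cZ$ to $\cZ'$ with norm $O(M^n)$. By Proposition \ref{transfer} and induction on $a+b$,
\[
\|\partial w\|_{\cS}+\|\partial w\|_{\cZ}\ls\kappa\|(M+|\xi|)^a(M+|\eta|)^b\omega\hat f\|_{L^2}.
\]
Interpolation between $a=b=0$ and $a=b=1$ gives
\[
\|w\|_{\cS^{s,s}}\ls\|m\hat f\|_{L^2},\qquad m=\kappa(M+|\xi|)^s(M+|\eta|)^s\omega .
\]
If $|\xi|,|\eta|\ge M$, then $m\ls\mu\jb\xi^s\jb\eta^s$. At the other points of $\{|\zeta|\ge M\}$,
\[
m\ls\kappa M^s|\zeta|^s\omega\le\kappa M^{2s-1}|\zeta|\omega .
\]
This proves \eqref{ths} in the present case. A general $f$ is the sum of two pieces covered by Steps 3 and 4. \qed

\section{Proof of Theorems \ref{main} and \ref{energylevel}}\label{nonlin}

The starting point is a space-time bound for the density.

\begin{proposition}\label{morawetz}
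Under the assumptions of Theorem \ref{main}, $\|\rho\|_{L^2(\R\times\R^3)}\le C(V,E_0)$.
\end{proposition}

Case (a) is \cite[Proposition 3.4]{CGMZ}, proved in Section 4 of that paper from the mass and energy bounds. It is stated there for compactly supported $V$, but the proof does not use the support. Case (b) is proved in Section \ref{mor}.

In the present section we use neither (a) nor (b). We assume \eqref{hyp} and
\begin{equation}\label{boot}
\|\rho\|_{L^2(I\times\R^3)}\le R,\qquad I=[0,T],
\end{equation}
and prove the estimates of Theorems \ref{main} and \ref{energylevel} on $I$. Constants may depend on $V$, $E_0$, $s$ and $R$, but not on $T$, $N$ or $\beta$. Both theorems then follow from Proposition \ref{morawetz} and time reversal.

We repeatedly use the following argument, which we call \emph{subdivision}. Given finitely many functions bounded in spaces $L^p(I)$ with $p<\infty$, split $I$ into a bounded number of intervals $J=[t_0,t_1]$ on which all their norms are small. On each $J$, absorb the terms with small coefficients, and then iterate over the intervals. The norms being absorbed are finite because the solution is smooth.

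\subsection{A priori bounds and basic estimates}
With $\sigma(x)=N^{-1/2}\sh(k)(x,\cdot)\in L^2$, a direct computation gives
\[
\mathcal L=|\Lm|^2+\|\phi(x)\sigma(y)+\phi(y)\sigma(x)\|^2+\|\sigma(x)\|^2\|\sigma(y)\|^2+|\gamma_p|^2 .
\]
Also $|\nabla\rho^{1/2}|\le E_k^{1/2}$. So at every time
\begin{equation}\label{apriori}
\|E_k\|_{L^1}\le E_0,\qquad\|v\Lm\|_{L^2}+\|\rho^{1/2}\|_{H^1}\ls1 .
\end{equation}
By \eqref{boot} and interpolation, $\|\rho^{1/2}\|_{L^8_tL^4}\ls1$.

At a fixed time, write $k=\sum_{j\ge1}\lambda_je_j\otimes e_j$ with $\lambda_j\ge0$ and $(e_j)$ an orthonormal basis (Takagi factorization). Since $\cosh\lambda=\sinh\lambda+e^{-\lambda}$, we have $\Lm=\Lm^\flat+N^{-1/2}\Lm^\sharp$, where
\begin{align*}
\Lm^\flat&=\phi\otimes\phi+N^{-1}\sum\sinh^2\lambda_j\,e_j\otimes e_j,\\
\Lm^\sharp&=N^{-1/2}\sum e^{-\lambda_j}\sinh\lambda_j\,e_j\otimes e_j .
\end{align*}
Also $\gamma_p=N^{-1}\sum\sinh^2\lambda_j\,e_j\otimes\bar e_j$. For $u\in\{\gamma,\Lm^\flat,\phi\otimes\phi\}$, the Cauchy-Schwarz inequality gives
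\begin{equation}\label{pointwise}
\begin{gathered}
\|u(x,\cdot)\|_{H^1}\ls\rho(x)^{1/2},\qquad\|\nabla_xu(x,\cdot)\|_{H^1}\ls E_k(x)^{1/2},\\
\|\Lm^\sharp(x,\cdot)\|_{L^2}\le\rho(x)^{1/2},\qquad\|\Lm^\sharp\|_{H^1}\ls1 .
\end{gathered}
\end{equation}
In particular $\|\Lm^\flat\|_{H^{1,1}}\ls1$. By \eqref{Xsum},
\begin{equation}\label{LamX}
\sup_t\|\Lm(t)\|_{\cX}\ls1 .
\end{equation}

For a kernel $u$, put $|u|_q^2=\int V_N(z)\|u(x,x-z)\|^2_{L^q_x}\,dz$. Define
\[
|B|_q=\|\rho\|_{L^q}+|\gamma|_q,\qquad|K|_q=|\Lm|_q,\qquad|Q|_q=\||\phi|^2\|_{L^q}.
\]
For $A\in\{B,K,Q\}$, the commutator $DA=[\nabla,A]$ has the same form as $A$, with $\nabla\rho$, $D\gamma$, $D\Lm$, $\nabla|\phi|^2$ in place of $\rho$, $\gamma$, $\Lm$, $|\phi|^2$. We define $|DA|_q$ accordingly.

Each of these operators is an average, with weight $V_N(z)$, of multiplications composed with translations. Therefore
\begin{equation}\label{mult}
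\|Au\|_{L^{\tilde q}_xL^2_y}\ls|A|_q\|u\|_{L^p_xL^2_y},\qquad\tfrac1{\tilde q}=\tfrac1q+\tfrac1p .
\end{equation}
The same holds for $DA$, for $\ell^2$-valued functions of $x$, and, with $x$ and $y$ exchanged, for composition on the right. Sobolev's inequality gives $|A|_3^2\ls|A|_2|DA|_2$.

Finally, we have $|\gamma(x,y)|^2\le\rho(x)\rho(y)$ and $|\nabla_x\gamma(x,y)|^2\le E_k(x)\rho(y)$. So for $A\in\{B,Q\}$,
\begin{equation}\label{Bbounds}
|A|_q\ls\|\rho\|_{L^q},\qquad|DA|_{\tilde q}\ls\|\rho^{1/2}\|_{L^q},\qquad\tfrac1{\tilde q}=\tfrac12+\tfrac1q .
\end{equation}

\subsection{A factorization of the density}
Regard $B$ and $K$ as given, and consider the linear system
\begin{equation}\label{system}
\begin{aligned}
i\partial_tg&=[-\Delta,g]+\cA_1,&\cA_1(g,u)&=[B,g]+K\bar u-u\bar K,\\
i\partial_tu&=H_0u+\cA_2+W\Lm,&\cA_2(g,u)&=Bu+u\bar B+K\bar g+gK.
\end{aligned}
\end{equation}
By \eqref{phieq}--\eqref{geq}, the pair $(\gamma_p,\Lm_p)$ is a solution. Let $(\gamma^{\rm vac},\Lm^{\rm vac})$ be the solution with zero data.

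From now on $\lambda_j$ and $e_j$ refer to $k(0)$. Put $\psi_0=\phi$, and for $j\ge1$ solve
\begin{equation}\label{psieq}
i\partial_t\psi_j=-\Delta\psi_j+B\psi_j+K\bar\psi_j,\qquad\psi_j(0)=N^{-1/2}\sinh\lambda_j\,e_j .
\end{equation}
The $\ell^2$-valued function $\psi=(\psi_j)_{j\ge0}$ is smooth, and $\|\psi(0)\|_{H^1}^2\le1+E_0$.

\begin{lemma}\label{factor}
There is $r=(r_j)_{j\ge0}$, with $r_0=0$, such that
\begin{gather*}
\gamma=\sum_{j\ge0}(\psi_j+r_j)\otimes\overline{(\psi_j+r_j)},\\
|\nabla^ar(t,x)|\le N^{1/2}\|\nabla_x^a\Lm^{\rm vac}(t,x,\cdot)\|_{L^2},\qquad a=0,1 .
\end{gather*}
\end{lemma}

\begin{proof}
For fixed $N$, the operators $B$ and $K$ are bounded and continuous in $t$, and $K$ is Hilbert-Schmidt. Put $h=-\Delta+B$, and solve
\[
i\partial_tU_1=hU_1+K\bar U_2,\qquad i\partial_tU_2=hU_2+K\bar U_1,
\]
with $U_1(0)=1$ and $U_2(0)=0$. Then $U_2$ is Hilbert-Schmidt. Since $h=h^*$ and $K=K^T$, the pair $(U_1,U_2)$ is a Bogoliubov transformation:
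\[
U_1U_1^*-U_2U_2^*=1=U_1^*U_1-U_2^T\bar U_2,\qquad U_1U_2^T=U_2U_1^T .
\]
Define
\begin{align*}
\mathsf s_j&=\sinh\lambda_j\,U_1e_j+\cosh\lambda_j\,U_2\bar e_j,\\
\mathsf c_j&=\cosh\lambda_j\,U_1e_j+\sinh\lambda_j\,U_2\bar e_j .
\end{align*}
These satisfy $i\partial_t\mathsf s_j=h\mathsf s_j+K\bar{\mathsf c}_j$ and $i\partial_t\mathsf c_j=h\mathsf c_j+K\bar{\mathsf s}_j$. Moreover, $\sum\mathsf c_j\otimes\bar{\mathsf c}_j=1+\sum\mathsf s_j\otimes\bar{\mathsf s}_j$, and $\sum\mathsf s_j\otimes\mathsf c_j$ is symmetric. As $K/N=W\Lm$, it follows that
\[
N^{-1}\Big(\sum\mathsf s_j\otimes\bar{\mathsf s}_j,\ \sum\mathsf s_j\otimes\mathsf c_j\Big)
\]
solves \eqref{system}. By uniqueness in $L^2$, it equals $(\gamma_p,\Lm_p)$. The same computation with all $\lambda_j$ replaced by $0$ shows that $\Lm^{\rm vac}=N^{-1}U_2U_1^T$.

Now $\psi_j=N^{-1/2}\sinh\lambda_j(U_1e_j+U_2\bar e_j)$. Hence $N^{-1/2}\mathsf s_j=\psi_j+r_j$, with $r_j=N^{-1/2}e^{-\lambda_j}U_2\bar e_j$. Since $U_1^*U_1\ge1$, we have the operator inequalities
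\[
\sum r_j\otimes\bar r_j\le N^{-1}U_2U_2^*\le N^{-1}U_2\,\overline{U_1^*U_1}\,U_2^*=N\Lm^{\rm vac}(\Lm^{\rm vac})^* .
\]
Restricting to the diagonal, before and after applying $\nabla_x\cdot\nabla_y$, gives the pointwise bounds.
\end{proof}

\subsection{Estimates for the potentials}

\begin{proposition}\label{potentials}
Let $P(t)=\sum_{A\in\{B,K,Q\}}(|A|_2+|DA|_2)$. Then, on $I$,
\[
\|P\|_{L^2_t}+\|\psi\|_{\cS}+\|\nabla\psi\|_{\cS}+\|\rho^{1/2}\|_{L^2_tL^\infty}\ls1 .
\]
\end{proposition}

\begin{proof}
For $j=0,1$ let $Y_j(J)=\|vD^j\Lm\|_{L^2(J)L^2}$, which is the $L^2(J)$ norm of $|D^jK|_2$. Write $G=G^\flat+N^{-1/2}B\Lm^\sharp$, where
\[
G^\flat=B\Lm^\flat+K\bar\gamma-(Q\phi)\otimes\phi .
\]
On $J$, let $u^\flat$ solve $(i\partial_t-H_0)u^\flat=G^\flat$ with data $\frac12\Lm^\flat(t_0)$. Let $u^\sharp$ solve $(i\partial_t-H_0)u^\sharp=B\Lm^\sharp$ with data $\frac12\Lm^\sharp(t_0)$. Put $u=u^\flat+N^{-1/2}u^\sharp$.

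Proposition \ref{transfer} applies to $D^j\Lm$ and $D^j(u+u^T)$. With \eqref{sob2} and \eqref{holder}, it gives
\[
Y_j(J)\ls\sum_{a\le j,\ b\le1}\|\nabla_x^a\nabla_y^bu^\flat\|_{\cZ}+\|D^ju^\sharp\|_{\cZ}.
\]
Let $\cN'=\cN+L^2_tL^{6/5}_xL^2_y$. By \eqref{str2} and \eqref{pointwise},
\begin{equation}\label{Yj}
Y_j(J)\ls1+\sum_{a\le j,\ b\le1}\|\nabla_x^a\nabla_y^bG^\flat\|_{\cN'}+\|D^j(B\Lm^\sharp)\|_{\cN'}.
\end{equation}
We use \eqref{pointwise}, \eqref{mult} and \eqref{Bbounds} in each of the next four steps.

\emph{Step 1. The bound on $Y_0$.}
Take $j=0$ in \eqref{Yj}. The terms containing $B$ or $Q$ are bounded in $L^2_tL^{6/5}_xL^2_y$ by $\|\rho\|_{L^2_tL^2}\|\rho^{1/2}\|_{L^\infty_tL^3}\ls1$. The remaining term satisfies
\[
\|K\nabla_y^b\bar\gamma\|_{L^{8/5}_tL^{4/3}_xL^2_y}\ls Y_0(J)\|\rho^{1/2}\|_{L^8(J)L^4}.
\]
By subdivision, $Y_0(I)\ls1$. In view of \eqref{apriori}, $|A|_2$ is now bounded in $L^2_t\cap L^\infty_t\subset L^4_t$ for each $A\in\{B,K,Q\}$.

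\emph{Step 2. Strichartz estimates without derivatives.}
We have
\begin{equation}\label{L4}
\|Au\|_{L^{8/5}_tL^{4/3}_xL^2_y}\ls\big\||A|_2\big\|_{L^4_t}\|u\|_{L^{8/3}_tL^4_xL^2_y},
\end{equation}
and the last norm is controlled by $\cS$. Also $\|W\Lm\|_{\cZ'}\ls\kappa Y_0(I)$. Strichartz estimates and subdivision, applied to \eqref{phieq}, \eqref{psieq} and \eqref{system}, give
\[
\|\psi\|_{\cS}\ls1,\qquad\|(\gamma^{\rm vac},\Lm^{\rm vac})\|_{\cS}\ls\kappa\le N^{-1/2}.
\]
By Lemma \ref{factor}, $\rho^{1/2}=|\psi+r|$ is bounded in $L^2_tL^6$. It is also bounded in $L^\infty_tL^6$, and hence in $L^4_tL^6$.

\emph{Step 3. The bound on $Y_1$.}
Take $j=1$ in \eqref{Yj}, and distribute the extra derivative. For $A\in\{B,Q\}$, the new terms are bounded in $L^2_tL^{6/5}_xL^2_y$ by
\[
\big\||DA|_{3/2}\big\|_{L^4_t}\|\rho^{1/2}\|_{L^4_tL^6}+\big\||A|_3\big\|_{L^2_t}\ls\|\rho^{1/2}\|^2_{L^4_tL^6}\ls1 .
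\]
The terms containing $K$ satisfy
\begin{align*}
\|(DK)\nabla_y^b\bar\gamma\|_{L^{8/5}_tL^{4/3}_xL^2_y}&\ls Y_1(J)\|\rho^{1/2}\|_{L^8(J)L^4},\\
\|K\nabla_x\nabla_y^b\bar\gamma\|_{L^2_tL^{6/5}_xL^2_y}&\ls\big\||K|_3\big\|_{L^2(J)}\ls Y_0(J)^{1/2}Y_1(J)^{1/2}.
\end{align*}
By subdivision, $Y_1(I)\ls1$.

\emph{Step 4. Strichartz estimates with one translation derivative.}
Apply $\nabla$ to \eqref{phieq} and \eqref{psieq}, and apply $D$ to \eqref{system}. The source now obeys $\|WD\Lm\|_{\cZ'}\ls\kappa Y_1(I)$. In $D(Au)=A\,Du+(DA)u$, the first term is handled by \eqref{L4}. For the second we use
\begin{align*}
\|(DA)u\|_{L^{8/5}_tL^{4/3}_xL^2_y}&\ls\|\rho^{1/2}\|_{L^4_tL^4}\|u\|_{L^{8/3}_tL^\infty_xL^2_y},\qquad A\in\{B,Q\},\\
\|(DK)u\|_{L^1_tL^2}&\ls Y_1(J)\|u\|_{L^2_tL^\infty_xL^2_y}.
\end{align*}
By \eqref{sob1}, both norms of $u$ are controlled by $\|u\|_{\cS}+\|Du\|_{\cS}$. Subdivision gives $\|\nabla\psi\|_{\cS}\ls1$ and $\|D\Lm^{\rm vac}\|_{\cS}\ls\kappa$.

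Lemma \ref{factor} and \eqref{sob1} now bound $\rho^{1/2}$ in $L^2_tL^\infty$. By \eqref{Bbounds}, $|DB|_2$ and $|DQ|_2$ are then bounded in $L^2_t$.
\end{proof}

\subsection{Uniform estimates for $\Lm$ and its derivatives}
For $A\in\{B,K,Q\}$ and $0\le a,b\le1$, we have
\[
\|Au\|_{H^{a,b}}\ls P(t)\|\jb{\nabla_x}^a\jb{\nabla_y}^bu\|_{L^6_xL^2_y}.
\]
Indeed, $A$ commutes with $\jb{\nabla_y}^b$. The cases $a=0,1$ follow from \eqref{mult} and Sobolev's inequality, and the others by interpolation. Writing $\cA=(\cA_1,\cA_2)$, we obtain
\begin{equation}\label{Aest}
\|\cA(g,u)\|_{L^1(J)H^{a,b}}\ls\|P\|_{L^2(J)}\|(g,u)\|_{\cS^{a,b}(J)}.
\end{equation}
In the same way, $\|(i\partial_t+\Delta)\psi\|_{L^1_tH^1}\ls1$.

Define
\[
\gamma^0=\sum_{j\ge0}\psi_j\otimes\bar\psi_j,\quad\Lm^0=\sum_{j\ge0}\psi_j\otimes\psi_j,\quad\Psi=(\gamma-\gamma^0,\Lm-\Lm^0),
\]
and put $F^0=(i\partial_t-H_0)\Lm^0$. The bounds on $\psi$ imply
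\begin{equation}\label{zero}
\|\Lm^0\|_{\cS^{1,1}}+\|F^0\|_{L^1_tH^{1,1}}\ls1 .
\end{equation}
By \eqref{psieq}, the terms with $j\ge1$ in $(\gamma^0,\Lm^0)$ solve \eqref{system} without the source $W\Lm$. Hence $\Psi$ solves \eqref{system}, with data $(0,N^{-1/2}\Lm^\sharp(0))$. Consequently
\[
(i\partial_t-H)\Lm=F,\qquad F=F^0+\cA_2(\Psi).
\]

On $J=[t_0,t_1]$, let $w_J$ solve $(i\partial_t-H_0)w_J=W\Lm$ with $w_J(t_0)=0$. Then $\Psi-(0,w_J)$ solves the free equations with forcing $\cA(\Psi)$, and
\begin{equation}\label{wJ}
w_J(t)=\Theta(t-t_0)\Lm(t_0)-i\int_{t_0}^t\Theta(t-t')F(t')\,dt' .
\end{equation}
Theorem \ref{linear} applies to \eqref{wJ} by Minkowski's inequality. Write $\delta=\|P\|_{L^2(J)}$.

We first estimate one full derivative. By \eqref{th1}, \eqref{Xsum}, \eqref{LamX}, \eqref{Aest} and \eqref{zero},
\[
\|w_J\|_{\cS^1(J)}\ls\kappa\big(1+M^{1/2}\delta\|\Psi\|_{\cS^1(J)}\big).
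\]
Since $\kappa M^{1/2}\le1$, this gives
\[
\|\Psi\|_{\cS^1(J)}\ls\|\Psi(t_0)\|_{H^1}+\kappa+\delta\|\Psi\|_{\cS^1(J)}.
\]
By subdivision, $\|\Psi\|_{\cS^1(I)}\ls N^{-1/2}$. Therefore
\begin{equation}\label{Fbound}
\|\cA_2(\Psi)\|_{L^1(I)H^1}\ls N^{-1/2},\qquad\|F\|_{L^1(I)\cX}\ls1 .
\end{equation}

\begin{proof}[Proof of \eqref{mainest} on $I$]
Apply \eqref{ths} to \eqref{wJ}. Using \eqref{LamX}, \eqref{Aest}, \eqref{zero} and \eqref{Fbound}, we get
\[
\|\Psi\|_{\cS^{s,s}(J)}\ls\|\Psi(t_0)\|_{H^{s,s}}+1+\kappa M^{2s-1}+\delta\|\Psi\|_{\cS^{s,s}(J)}.
\]
Here $\kappa M^{2s-1}=N^{\beta(2s-\frac12)-1}$, and $\|\Psi(0)\|_{H^{s,s}}\ls1+\|\Lm(0)\|_{H^{s,s}}$. Subdivision and \eqref{zero} finish the proof.
\end{proof}

\begin{proof}[Proof of the estimates of Theorem \ref{energylevel} on $I$]
By \eqref{th0}, \eqref{th1} and \eqref{Fbound}, we have $\|w_I\|_{\cS}\ls N^{-1}$ and $\|w_I\|_{\cS^1}\ls\kappa$. The pair $(\gamma^{\rm vac},\Lm^{\rm vac}-w_I)$ solves the free equations with zero data and forcing $\cA(\gamma^{\rm vac},\Lm^{\rm vac})$. So \eqref{Aest} and subdivision give
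\[
\|(\gamma^{\rm vac},\Lm^{\rm vac})\|_{\cS}\ls N^{-1},\qquad\|(\gamma^{\rm vac},\Lm^{\rm vac})\|_{\cS^1}\ls\kappa .
\]
By Lemma \ref{factor},
\begin{equation}\label{rbound}
\|r\|_{\cS}\ls N^{-1/2},\qquad\|\nabla r\|_{\cS}\ls1 .
\end{equation}
Thus $E_k^{1/2}=|\nabla(\psi+r)|$ is bounded in $L^2_tL^6$, and \eqref{pointwise} bounds $\Gamma$ in $\cS^{1,1}$. The other terms in the first estimate are controlled by Proposition \ref{potentials} and the pointwise bounds preceding \eqref{Bbounds}.

Let $\psi'=(\psi_j)_{j\ge1}$. Step 2 above also gives $\|\psi'\|_{\cS}\ls N^{-1/2}\|\sh(k(0))\|_{L^2}$. Since $\|\sh(k)(x,\cdot)\|_{L^2}=N^{1/2}|\psi'+r|(x)$, the second estimate follows from \eqref{rbound}.

Finally, $(\gamma_p-\gamma^{\rm vac},\Lm_p-\Lm^{\rm vac})$ solves \eqref{system} without source. Its $\cS$ norm is therefore controlled by $\|\gamma_p(0)\|_{L^2}+\|\Lm_p(0)\|_{L^2}\le2\|\Lm_p(0)\|_{L^2}$. This proves the third estimate.
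\end{proof}

\section{Proof of Proposition \ref{morawetz} in case (b)}\label{mor}

We continue to assume \eqref{hyp} and \eqref{boot}, so all the estimates of Section \ref{nonlin} are available. The goal is to improve \eqref{boot} when $M$ is large.

\subsection{The local equation}
Let $b_0=\int V$ and $d=\sum_{j\ge0}\psi_j^2$. Define
\[
b_1=b_0-\mu\|h_\mu^{-1/2}V\|^2_{L^2}.
\]
Since $\mu V\le h_\mu$, we have $\|\mu^{1/2}h_\mu^{-1/2}V^{1/2}\|_{op}\le1$, and hence $0\le b_1\le b_0$. For $\mu=1$, the constant $b_1$ is $8\pi$ times the scattering length of $V$.

\begin{lemma}\label{contact}
The function $\Lm_V(t,X)=\int V_N(z)\Lm\,dz$ satisfies
\[
\|\Lm_V-b_1d\|_{L^2(I)L^2}\ls M^{-1/2}.
\]
\end{lemma}

\begin{proof}
In this proof, $O(\cdot)$ refers to the norm of $L^2(I)L^2$. Let $\tilde\Lm=\Lm-w_I$. Then $\tilde\Lm-\Lm^0$ solves the free equation with data $N^{-1/2}\Lm^\sharp(0)$ and forcing $\cA_2(\Psi)$. By \eqref{coll} and \eqref{Fbound}, $v(\tilde\Lm-\Lm^0)=O(N^{-1/2})$. Also
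\[
\|\Lm^0-d(X)\|_{L^2_X}\ls|z|\,\|\psi\|_{L^\infty}\|\nabla\psi\|_{L^2}.
\]
Hence $v\tilde\Lm=v(z)d(t,X)+O(M^{-1/2})$.

Insert this in \eqref{BS}, multiply by $v$, and integrate in $z$. Extending $d$ by zero to $t<0$ and rescaling, we obtain
\[
\Lm_V(t)=b_0d(t)-i\mu\int_0^\infty\jb{V,e^{-i\tau h_\mu}V}\,e^{\frac{i\tau}{2M^2}\Delta}d\big(t-\tfrac\tau{M^2}\big)\,d\tau+O(M^{-1/2}).
\]

By \eqref{apriori} and \eqref{mult}, $\partial_t\psi$ is bounded in $L^\infty_tH^{-1}$. Since $\psi$ is bounded in $L^\infty_tH^1$, it follows that $\|\psi(t)-\psi(t')\|_{L^2}\ls|t-t'|^{1/2}$. Moreover, $\psi$ is bounded in $L^2_tL^\infty$, so $d$ is bounded in $L^2_tH^1\cap L^\infty_tL^2$. These facts give
\[
\|e^{i\tau\Delta/2}d(\cdot-\tau)-d\|_{L^2(I)L^2}\ls\min(1,\tau^{1/2})\le\tau^{1/4},
\]
where the $L^\infty_tL^2$ bound is used for $0\le t\le\tau$.

Now $|\jb{V,e^{-i\tau h_\mu}V}|\ls\|T_\mu(\tau)\|_{op}$. By Lemma \ref{decay}, we may replace $e^{\frac{i\tau}{2M^2}\Delta}d(t-\frac\tau{M^2})$ by $d(t)$ in the integral, with error $O(M^{-1/2})$. It remains to note that
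\[
i\int_0^\infty\jb{V,e^{-i\tau h_\mu}V}\,d\tau=\lim_{\varepsilon\downarrow0}\jb{V,(h_\mu-i\varepsilon)^{-1}V}=\|h_\mu^{-1/2}V\|^2_{L^2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{local}
Let $\mathcal G(\psi)=b_0(|\psi|^4-|\psi_0|^4)+\frac{b_1}2|d|^2\ge0$. Then
\[
i\partial_t\psi+\Delta\psi=\frac{\partial\mathcal G}{\partial\bar\psi}+\cE,\qquad\|\cE\|_{L^1(I)L^2}\ls M^{-1/2}.
\]
\end{proposition}

\begin{proof}
We have
\[
\partial\mathcal G/\partial\bar\psi_j=2b_0|\psi|^2\psi_j+b_1d\bar\psi_j-2b_0\delta_{j0}|\phi|^2\phi .
\]
We compare these three terms with $B\psi$, $K\bar\psi$ and $Q\phi$, using $\int V_N(z)|z|^ndz\ls M^{-n}$.

By Lemma \ref{factor} and \eqref{rbound}, both $\rho(x-z)$ and $\gamma(x,x-z)$ differ from $|\psi(x)|^2$ by $O(|z|+N^{-1/2})$ in $L^2_tL^2_x$. Also $\|\psi(x-z)-\psi(x)\|_{L^\infty_tL^2_x}\ls|z|$. Since $\|\psi\|_{L^2_tL^\infty}\ls1$, we get
\[
\|B\psi-2b_0|\psi|^2\psi\|_{L^1_tL^2}+\|Q\phi-2b_0|\phi|^2\phi\|_{L^1_tL^2}\ls M^{-1/2}.
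\]

In $K\bar\psi(x)=\int V_N(z)\Lm(x,x-z)\bar\psi(x-z)\,dz$, first replace $\bar\psi(x-z)$ by $\bar\psi(x)$. Then replace $\Lm(x,x-z)$ by $\Lm(x+\frac z2,x-\frac z2)$. The result is $\Lm_V\bar\psi$, and the two errors are bounded in $L^1_tL^2$ by
\[
M^{-1}\big\||K|_3\big\|_{L^2_t}\|\nabla\psi\|_{L^2_tL^6}+M^{-1}\big\||DK|_2\big\|_{L^2_t}\|\psi\|_{L^2_tL^\infty}\ls M^{-1}.
\]
Lemma \ref{contact} completes the proof.
\end{proof}

\subsection{Interaction Morawetz estimate}
We follow the computation of \cite{CKSTT}. Let $n=|\psi|^2$ and $p=\im(\bar\psi\cdot\nabla\psi)$, where the dot denotes summation over the components of $\psi$. The function $\mathcal G$ is homogeneous of degree four and invariant under $\psi\mapsto e^{i\theta}\psi$. Therefore
\begin{gather*}
\partial_tn+2\partial_lp_l=2\im(\bar\psi\cdot\cE),\\
\partial_tp_m+2\partial_l\re(\partial_m\bar\psi\cdot\partial_l\psi)-\tfrac12\partial_m\Delta n+\partial_m\mathcal G=\re(\bar\cE\cdot\partial_m\psi-\bar\psi\cdot\partial_m\cE).
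\end{gather*}
With $a(x)=|x|$, put $\mathcal M(t)=\iint\partial_ma(x-y)\,p_m(x)n(y)\,dxdy$. Then
\begin{align*}
\dot{\mathcal M}={}&2\iint\partial_{ml}a(x-y)\big[\re(\partial_m\bar\psi\cdot\partial_l\psi)(x)\,n(y)-p_m(x)p_l(y)\big]dxdy\\
&+4\pi\int n^2dx+2\iint\frac{\mathcal G(\psi(x))\,n(y)}{|x-y|}\,dxdy+\mathrm{Err}.
\end{align*}
The Hessian of $a$ is even and positive semi-definite. So the first term is non-negative, by symmetrization in $x,y$ and the Cauchy-Schwarz inequality. The third term is non-negative because $\mathcal G\ge0$.

In the error term, move the derivative off $\cE$ and use Hardy's inequality. This gives $|\mathrm{Err}|\ls\|\cE\|_{L^2}\|\psi\|^3_{H^1}$. By \cite[Lemma A.10]{Tao}, $|\mathcal M|\le C\|\psi\|^4_{H^{1/2}}$ with an absolute constant. Hence
\[
\|n\|_{L^2(I)L^2}\le C_0\sup_I\|\psi\|^2_{H^{1/2}}+C_RM^{-1/4}.
\]
Here $C_0$ is absolute, and $C_R$ denotes constants depending on $V$, $E_0$ and $R$.

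The leading term can be bounded independently of $R$. Indeed, $\|\psi+r\|^2_{H^1}\le1+E_0$ by Lemma \ref{factor}, while $\|r\|_{H^{1/2}}\le C_RN^{-1/4}$ by \eqref{rbound}. Also $\|\rho-n\|_{L^2(I)L^2}\le C_RN^{-1/2}$. We have shown that \eqref{boot} implies
\[
\|\rho\|_{L^2(I\times\R^3)}\le C_0(1+E_0)+C_RM^{-1/4}.
\]
Take $R=2C_0(1+E_0)$, and choose $M_0$ so that $C_RM_0^{-1/4}<R/2$. For $M\ge M_0$, the continuous function $T\mapsto\|\rho\|_{L^2([0,T]\times\R^3)}$ starts at $0$ and can never equal $R$. The same holds for negative times. \qed

\section{Proof of Theorem \ref{sharp} and Corollary \ref{sixth}}\label{lower}

\begin{proof}[Proof of Theorem \ref{sharp}]
The energy is bounded uniformly in $N$, and we use only the fixed time estimates of Section \ref{nonlin}. Put $L=M^{3/2}/N$. We assume that $L$ is large, so $M$ is large as well.

Since $\hat V(0)>0$, there is $\theta$ with $\hat\theta\in C_0^\infty(\R^3\setminus\{0\})$ and $\int\bar\theta V\ne0$. We test against
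\[
f=M^{3/2}\theta(Mz)\phi_0(X)^2 .
\]
This function has frequencies $|\xi|\sim|\eta|\sim M$, and
\[
\|f\|_{L^2}+\|Df\|_{L^2}\ls1,\qquad\|Hf\|_{L^2}\ls M^2 .
\]
It is orthogonal to $\Lm(0)=\phi_0\otimes\phi_0$ and to $H_0\Lm(0)$. Also
\[
\jb{f,W\Lm(0)}=L\Big(\|\phi_0\|^4_{L^4}\int\bar\theta V+O(M^{-1})\Big),\qquad\|H\Lm(0)\|_{L^2}\ls L .
\]
By Taylor's formula, $|\jb{f,e^{-itH}\Lm(0)}|\ge c_1tL-Ct^2M^2L$ for $t>0$, with $c_1>0$.

Next, \eqref{apriori}, \eqref{pointwise} and \eqref{mult} give $\|G(t)\|_{L^{3/2}_xL^2_y}\ls1$. Since $D$ commutes with $H$, \eqref{sob1} bounds $e^{itH}f$ in $L^3_xL^2_y\cap L^3_yL^2_x$. Duhamel's formula for \eqref{leq} now yields
\[
|\jb{f,\Lm(t)}|\ge c_1tL-Ct^2M^2L-Ct .
\]
Take $t=\varepsilon M^{-2}$ with $\varepsilon$ small and fixed. For large $L$, the right side is $\gtrsim LM^{-2}$. By the frequency localization of $f$,
\[
\big\||\nabla_x|^s|\nabla_y|^s\Lm(t)\big\|_{L^2}\gtrsim M^{2s-2}L=N^{\beta(2s-\frac12)-1}.\qedhere
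\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{sixth}]
By \eqref{pointwise} and \eqref{olddata}, the kernel $N^{-1/2}\Lm^\sharp(0)$ is $O(N^{-1/2})$ in $H^{\frac12,\frac12}$ and $O(N)$ in $H^{1,1}$. By interpolation it is $O(1)$ in $H^{\frac23,\frac23}$, and so is $\Lm^\flat(0)$. Since $\frac56\beta-1<0$, Theorem \ref{main} with $s=\frac23$ gives \eqref{old} with $\epsilon=\frac16$. The case $s=1$ gives the bound $CN$.

For the counterexample, fix $\theta$ with $\hat\theta\in C_0^\infty(\R^3\setminus\{0\})$ and $\|\theta\|_{L^2}=1$. Let
\[
\theta_N(x)=N^{9/4}\theta(N^{3/2}x),\qquad k(0)=N^{-1}\theta_N\otimes\theta_N ,
\]
and take for $\phi(0)$ the multiple of $\phi_0$ which makes $\tr\Gamma=1$.

The kinetic energy is bounded. So is the potential energy, by \eqref{coll} and \eqref{pointwise}, which use only the mass and the kinetic energy. Finally,
\[
\big\||\nabla_x|^s|\nabla_y|^s\Lm_p(0)\big\|_{L^2}\sim N^{3s-2}.
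\]
Thus \eqref{olddata} holds, and \eqref{old} fails at $t=0$ when $\frac12+\epsilon>\frac23$.
\end{proof}

\end{document}
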